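\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{sett}[lemma]{Setting}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Yb}{\bar Y}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{A short proof of strong convergence rates for full-discrete\\
approximations of stochastic Burgers equations\\ with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
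\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification:} 60H15; 60H35; 65C30}
\footnotetext{\emph{Keywords:} stochastic Burgers equation, tamed exponential
Euler scheme, strong error, residual estimate}}

\begin{abstract}
We give a short proof of the strong error bound $N^{-1}+n^{-1/2}$ of
Hutzenthaler and Link for a tamed exponential Euler scheme for the stochastic
Burgers equation with multiplicative noise. The error is bounded by the residual
of the scheme in the mild equation, and this requires only polynomial moments of
the scheme. For arbitrary trace-class noise the stated bound is false, because
the scheme also truncates the Wiener process. We identify the missing term and
prove the bound in every case in which it is true.
\end{abstract}

\section{Introduction}

The Burgers nonlinearity is not globally monotone, so Gronwall's lemma produces
a random exponential factor in error estimates. To integrate this factor,
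Hutzenthaler \& Link \cite{HL} established exponential moment bounds for their
numerical scheme, and most of their article is devoted to these bounds. We show
that they are not needed. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $A$ be the Dirichlet Laplacian on $H=L^2((0,1);\R)$, let
$e_k=\sqrt2\sin(k\pi\,\cdot)$, and let $P_N$ be the orthogonal projection onto
the span of $e_1,\dots,e_N$. Fix $T>0$, $c\in\R$, $\xi\in D((-A)^{1/2})$, and a
Hilbert--Schmidt (for instance, trace-class) operator $Q$ on $H$, and put
$F(x)=cx'x$. Let $W$ be a cylindrical Wiener process on $H$ with respect to a
normal filtration $(\F_t)_{t\in[0,T]}$, and let $X$ be an adapted process with
continuous paths in $D((-A)^{1/2})$ which solves
\begin{equation}\label{eq:burgers}
X_t=e^{tA}\xi+\int_0^te^{(t-s)A}F(X_s)\ud s+\int_0^te^{(t-s)A}\sin(X_s)Q\ud W_s .
\end{equation}
For $N,n\in\N$ put $t_k=kT/n$ and define $Y=Y^{N,n}$ by $Y_0=P_N\xi$ and, for
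$0\le k<n$ and $t\in(t_k,t_{k+1}]$, by
\begin{equation}\label{eq:scheme}
\begin{split}
Y_t&=e^{(t-t_k)A}Y_{t_k}+\1_{\{\|(-A)^{1/2}Y_{t_k}\|_H^2\le(n/T)^{1/4}\}}
\bigg(\int_{t_k}^te^{(t-s)A}P_NF(Y_{t_k})\ud s+\frac{Z_t}{1+\|Z_t\|_H^2}\bigg),\\
Z_t&=\int_{t_k}^te^{(t-s)A}P_N\,\sigma_s\,QP_N\ud W_s ,
\end{split}
\end{equation}
where either $\sigma_s=\sin(Y_{t_k})$ throughout or $\sigma_s=\sin(X_s)$
throughout. For $p>0$ put
\begin{align*}
\err_p(N,n)&=\sup_{t\in[0,T]}\big(\E\|X_t-Y^{N,n}_t\|_H^p\big)^{1/p},\\
\delta_p(N)&=\sup_{t\in[0,T]}\Big(\E\Big\|\int_0^te^{(t-s)A}\sin(X_s)Q(I-P_N)\ud W_s\Big\|_H^p\Big)^{1/p}.
\end{align*}
\begin{enumerate}
\item For every $p\ge2$ there is $C\in\R$ such that
$\err_p(N,n)\le C(N^{-1}+n^{-1/2}+\delta_{4p}(N))$ for all $N,n\in\N$.
\item The assertion
\begin{equation}\label{eq:rate}
\forall\,p>0\ \ \exists\,C\in\R\ \ \forall\,N,n\in\N\colon\quad
\err_p(N,n)\le C\big(N^{-1}+n^{-1/2}\big)
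\end{equation}
is true if and only if $\sup_NN\delta_p(N)<\infty$ for every $p\ge2$.
\item In particular, \eqref{eq:rate} is true if $Q$ is diagonal in the basis
$(e_k)$, and also if $\sup_NN\|Q(I-P_N)\|_{L(H)}<\infty$. It is true for every
$Q$ if $QP_N$ is replaced by $Q$ in \eqref{eq:scheme}.
\item Assertion \eqref{eq:rate} is false if $c=0$, $\xi=e_1$, and $Q$ is the
orthogonal projection onto the constant functions.
\end{enumerate}
\end{theorem}

We derive Theorem \ref{thm:main} from Corollary \ref{cor:main} and Lemma
\ref{l:Delta}. Corollary \ref{cor:main} also covers the general bounded
Lipschitz diffusion coefficients and the weaker taming of
\cite[Corollary~5.7]{HL}.

Theorem 1.1 of \cite{HL} claims \eqref{eq:rate} for all $\xi\in D(A)$ and all
trace-class $Q$. (We read the index range $k\le N-1$ there as $k\le n-1$.) By
(iv) this claim needs a correction: the error $\delta_p(N)$ caused by replacing
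$W$ with $P_NW$ is missing from it, and from \cite[Corollary~5.3]{HL}. By (ii)
our additional condition is necessary, so no valid case of the claim is lost.
The scheme is printed in \cite[Theorem~1.1]{HL} with $\sigma_s=\sin(X_s)$,
whereas the body of that article treats the explicit choice
$\sigma_s=\sin(Y_{t_k})$. One argument handles both. We also do not assume that
$x\mapsto\sin(x)Q$ is Lipschitz from $H$ to the Hilbert--Schmidt operators. This
property is used in \cite{HL}, but it fails for $Q=\langle g,\cdot\rangle g$
with unbounded $g\in H$.

The proof rests on three observations. First, the monotonicity defect of $F$ at
two points depends on the gradient of only one of them. Taking this point to be
$X_t$, we find that any process with bounded polynomial moments in a suitable
norm is as close to $X$ as its residual in the mild equation is small
(Proposition \ref{p:perturbation}). Second, the denominator in \eqref{eq:scheme}
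changes each step by $O(n^{-3/2})$, so the triangle inequality disposes of it
(Lemma \ref{l:taming}). Third, a single linear estimate yields both rates
$N^{-1}$ and $n^{-1/2}$ for the residual (Lemma \ref{l:linear}). As a result we
need no exponential moments of the scheme
\cite[Section~2 and Proposition~3.8]{HL}, no It\^o calculus for the taming
function \cite[Lemmas~3.2, 3.5, 3.6, 5.6]{HL}, no uniform $H^1_0$-bound for the
scheme \cite[Lemma~3.12]{HL}, and no convergence theorem for an intermediate
Galerkin system \cite[Corollary~5.3]{HL}. Beyond elementary stochastic calculus
we quote only the Burkholder--Davis--Gundy inequality and the energy identity
for the linear heat equation.

The individual techniques have predecessors. Exponential integrating factors
combined with H\"older's inequality underlie the perturbation theory of
Hutzenthaler \& Jentzen \cite{HJ}, which gives rates for spatial Galerkin
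approximations of Burgers equations. The exponential bound for the exact
solution is well known; cf.\ \cite[Lemma~4.10]{HM} and \cite{CHJ}. The one-sided
dependence of the monotonicity defect is the local monotonicity of \cite{LR}.
Bessaih \& Millet \cite{BM} used it for time discretizations of the
Navier--Stokes equations, where they localize on events that involve only the
exact solution. Errors are bounded by residuals in Kruse \cite{K} for Lipschitz
coefficients and in Bl\"omker \& Kamrani \cite{BK} for the Allen--Cahn equation.
One-step moment bounds for tamed and stopped schemes can be found in
\cite{HJ15,JP}. The two-step regularity bootstrap in \eqref{eq:bootstrap} and
the freezing of the integrand in Lemma \ref{l:taming} are standard and also
occur in \cite{HL}. For Burgers equations with additive noise, full-discrete
rates are proved in \cite{HJLP,LXZ} by means of exponential moments of the
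approximations, and in Cui \& Sun \cite{CS} by means of a pathwise stability
estimate which needs only polynomial moments. Both \cite{LXZ} and \cite{CS} pass
through an auxiliary process built from the approximation, as we do. For
multiplicative noise we know of no proof of the full-discrete rate besides that
of \cite{HL}.

Section \ref{sec:exact} treats convolutions and the exact solution, and Section
\ref{sec:scheme} treats the moments of the scheme. Section
\ref{sec:perturbation} contains the perturbation estimate. In Section
\ref{sec:rates} we compute the residual and deduce Theorem \ref{thm:main}.

\section{Estimates for convolutions and for the exact solution}\label{sec:exact}

After fixing notation, we prove the linear estimates that produce the rates
(Lemma \ref{l:linear}) and the only exponential moment bound of this article
(Lemma \ref{l:exact}).

\begin{sett}\label{set:1}
Take $H,A,e_k,P_N,T,c,\xi,F,(\F_t),W$ from Theorem \ref{thm:main}. For $r\in\R$
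let $H_r$ be the Hilbert space with norm $\|x\|_r=\|(-A)^rx\|_H$, so that
$H_{1/2}=H^1_0(0,1)$ and $\|x\|_{1/2}=\|x'\|_H$. For an operator $g$ on $H$ let
$\|g\|_r$ be the Hilbert--Schmidt norm of $(-A)^rg$. For random variables
$\zeta$ and processes $u$ put
\[
|\zeta|_{p,r}=\big(\E\|\zeta\|_r^p\big)^{1/p},\qquad
[u]_{p,r}=\sup_{t\in[0,T]}|u_t|_{p,r}.
\]
The index $r$ is omitted if $r=0$ and for real-valued processes. Write
\[
(S*f)_t=\int_0^te^{(t-s)A}f_s\ud s,\qquad
(S\diamond g)_t=\int_0^te^{(t-s)A}g_s\ud W_s,
\]
and $\M(f,g)_t=e^{tA}\xi+(S*f)_t+(S\diamond g)_t$. Let $\eta>0$ and let $B$ be a
measurable map from $H$ to the Hilbert--Schmidt operators on $H$ such that, for
all $x,y\in H$,
\begin{equation}\label{eq:B}
\begin{gathered}
\|B(x)\|\le\eta,\qquad \|B(x)-B(y)\|\le\eta\|x-y\|_{L^\infty},\\
\|B(x)-B(y)\|_{-2/5}\le\eta\|x-y\|.
\end{gathered}
\end{equation}
Let $X$ be adapted, with continuous paths in $H_{1/2}$, and let
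$X=\M(F(X),B(X))$.
\end{sett}

From now on $p\in[2,\infty)$ is arbitrary, and an estimate proved for all $p$ is
freely used with other exponents. Constants $C$ may depend on $p$, $T$, $c$,
$\eta$, $\|\xi\|_{1/2}$ and the regularity indices involved, but on nothing else.

We use the Sobolev inequalities
\begin{equation}\label{eq:sobolev}
\begin{gathered}
\|x\|_{L^4}\le C\|x\|_{1/6},\qquad \|x\|_{L^\infty}^2\le\|x\|\,\|x\|_{1/2},\\
\|x\|_{L^\infty}\le C\|x\|_{3/10}\le C\|x\|^{1/4}\|x\|_{2/5}^{3/4}.
\end{gathered}
\end{equation}
Every bounded Lipschitz map $B$ satisfies \eqref{eq:B}. So does $B(x)=\sin(x)Q$
for every Hilbert--Schmidt operator $Q$. Indeed, the first two bounds are clear.
For the third, $\sum_kk^{-8/5}<\infty$ gives $\|z\|_{-2/5}\le C\|z\|_{L^1}$,
hence $\|(\sin x-\sin y)Qe_k\|_{-2/5}\le C\|x-y\|\,\|Qe_k\|$, and we sum the
squares over $k$.

We extend $F$ to $H$ by $\langle F(x),e_k\rangle=-\frac c2\int_0^1x^2e_k'$. The
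functions $e_k'/(k\pi)$ are uniformly bounded and orthonormal, and
$\sum_kk^{2-16/5}<\infty$. Therefore
\begin{equation}\label{eq:F}
\|F(x)-F(y)\|_{-4/5}\le C\|x-y\|\,\|x+y\|,\qquad
\|F(x)-F(y)\|_{-1/2}\le C\|x^2-y^2\|.
\end{equation}
For $x,y\in H_{1/2}$ we have $\|F(x)\|\le|c|\,\|x\|_{1/2}^2$, and integration by
parts gives
\begin{equation}\label{eq:mono}
\langle x,F(x)\rangle=0,\qquad
\langle x-y,F(x)-F(y)\rangle=\frac c2\int_0^1x'\,(x-y)^2 .
\end{equation}

The two quoted results concern predictable processes $f$ and $g$. The
Burkholder--Davis--Gundy inequality \cite[Lemmas~7.2 and 7.7]{DZ} states that
\begin{equation}\label{eq:BDG}
\Big|\int_0^Tg_s\ud W_s\Big|_p
\le C\,\Big|\Big(\int_0^T\|g_s\|^2\ud s\Big)^{1/2}\Big|_p
\le C\Big(\int_0^T|g_s|_p^2\ud s\Big)^{1/2}.
\end{equation}
The energy identity (\cite[Theorems~4.2.4 and 4.2.5]{PR} and localization)
states the following. If $x\in H$ and
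$\int_0^T(\|f_s\|_{-1/2}^2+\|g_s\|^2)\ud s<\infty$ a.s., then the solution
$u=e^{\cdot A}x+S*f+S\diamond g$ of the linear heat equation has a modification
with paths in $C([0,T];H)\cap L^2(0,T;H_{1/2})$, and
\begin{equation}\label{eq:energy}
\mathrm d\|u\|^2=\big(-2\|u\|_{1/2}^2+2\langle u,f\rangle+\|g\|^2\big)\ud t
+2\langle u,g\ud W\rangle .
\end{equation}

Both convergence rates originate in part (ii) of the following lemma.

\begin{lemma}\label{l:linear}
In Setting \ref{set:1}, let $f$ and $g$ be predictable and let $r\in\R$.
\begin{enumerate}
\item We have $[S*f]_{p,r}\le C[f]_{p,r-a}$ for $a\in[0,1)$, and
$[S\diamond g]_{p,r}\le C[g]_{p,r-a}$ for $a\in[0,\frac12)$.
\item If $K=1+[f]_{p,-1/2}+[g]_p<\infty$, then $u=\M(f,g)$ satisfies, for all
$N\in\N$ and $s,t\in[0,T]$,
\[
[u]_{p,2/5}\le CK,\qquad [(I-P_N)u]_p\le CKN^{-1},\qquad
|u_t-u_s|_p\le CK|t-s|^{1/2}.
\]
\end{enumerate}
\end{lemma}

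\begin{proof}
For $a\in[0,\frac32]$ we have $\|(-A)^ae^{sA}\|_{L(H)}\le s^{-a}$. Together with
\eqref{eq:BDG} this gives (i), and (i) gives the first bound in (ii).

Let $\tau>0$. Since $1-e^{-x}\le\min\{1,x\}$ for $x\ge0$, we have
$\|(I-e^{\tau A})\xi\|\le\tau^{1/2}\|\xi\|_{1/2}$ and
$\|(I-e^{\tau A})(-A)^ae^{sA}\|_{L(H)}\le s^{-a}\min\{1,\tau/s\}$ for
$a\in\{0,\frac12\}$. Hence
\[
[(I-e^{\tau A})u]_p\le CK\bigg(\tau^{1/2}
+\int_0^\infty\frac{\min\{1,\tau/s\}}{s^{1/2}}\ud s
+\Big(\int_0^\infty\min\{1,\tau/s\}^2\ud s\Big)^{1/2}\bigg)\le CK\tau^{1/2}.
\]
The choice $\tau=N^{-2}$ yields the second bound, because
$\|(I-P_N)x\|\le2\|(I-e^{A/N^2})x\|$. The choice $\tau=t-s>0$ yields the third,
because $u_t-e^{\tau A}u_s$ consists of the two integrals over $[s,t]$ and so
$|u_t-e^{\tau A}u_s|_p\le CK\tau^{1/2}$.
\end{proof}

We turn to the exact solution.

\begin{lemma}\label{l:exact}
In Setting \ref{set:1} we have, for all $s,t\in[0,T]$,
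\begin{equation}\label{eq:exp}
\E\exp\Big(\eta^{-2}\|X_t\|^2+\eta^{-2}\int_0^t\|X_r\|_{1/2}^2\ud r\Big)\le C,
\end{equation}
as well as $[X]_p\le C$ and $|B(X_t)-B(X_s)|_p\le C|t-s|^{1/8}$.
\end{lemma}

\begin{proof}
Put $M_t=2\eta^{-2}\int_0^t\langle X,B(X)\ud W\rangle$. Since
$2\|x\|^2\le\|x\|_{1/2}^2$, we have
$\frac12\langle M\rangle_t\le\eta^{-2}\int_0^t\|X_r\|_{1/2}^2\ud r$. By
\eqref{eq:energy} and \eqref{eq:mono}, the exponent in \eqref{eq:exp} is thus at
most $\eta^{-2}\|\xi\|^2+T+M_t-\frac12\langle M\rangle_t$. As
$\exp(M-\frac12\langle M\rangle)$ is a supermartingale, \eqref{eq:exp} and
$[X]_p\le C$ follow.

Next, Lemma \ref{l:linear}(i) (note that $\frac16+\frac45<1$), \eqref{eq:F} and
\eqref{eq:sobolev} give
\begin{equation}\label{eq:bootstrap}
\begin{gathered}
{}[X]_{p,1/6}\le C\big(1+[F(X)]_{p,-4/5}\big)\le C\big(1+[X]_{2p}^2\big)\le C,\\
{}[F(X)]_{p,-1/2}\le C[X]_{2p,1/6}^2\le C .
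\end{gathered}
\end{equation}
So Lemma \ref{l:linear}(ii) applies to $X$. With \eqref{eq:B},
\eqref{eq:sobolev} and H\"older's inequality we obtain
$|B(X_t)-B(X_s)|_p\le C|X_t-X_s|_p^{1/4}[X]_{p,2/5}^{3/4}\le C|t-s|^{1/8}$.
\end{proof}

\section{Polynomial moment estimates for the approximations}\label{sec:scheme}

Lemma \ref{l:taming} removes the denominator from the scheme. Lemma
\ref{l:moments} bounds the moments in $H$, and Lemma \ref{l:regularity} improves
the norm and shows that the indicator rarely vanishes. The following setting
contains all variants of the scheme.

\begin{sett}\label{set:2}
In Setting \ref{set:1}, fix $N,n\in\N$, $\theta\in[0,1]$, $P\in\{P_N,I\}$ and
$J\in\{P,0\}$. Put $h=T/n$, $\fl0=0$, and $\fl t=kh$ for $t\in(kh,(k+1)h]$. Put
\[
\cB_t(x)=B(x)J+B(X_t)(I-J).
\]
Let $Y$ be the adapted $P_NH$-valued process with $Y_0=P_N\xi$ and
\begin{equation}\label{eq:Y}
Y_t=e^{(t-\fl t)A}\Yb_t+\chi_t\int_{\fl t}^te^{(t-s)A}P_NF(\Yb_t)\ud s
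+\frac{\chi_tZ_t}{1+\theta\|Z_t\|^2},
\end{equation}
where
\[
\Yb_t=Y_{\fl t},\quad \chi_t=\1_{\{\|\Yb_t\|_{1/2}\le h^{-1/8}\}},\quad
G_t=\cB_t(\Yb_t)P,\quad Z_t=\int_{\fl t}^te^{(t-s)A}P_NG_s\ud W_s .
\]
Finally, put $w=\M(\chi F(\Yb),\chi G)$ and $R=Y-P_Nw$.
\end{sett}

The choice $J=P$ gives $G=B(\Yb)P$, which is the explicit scheme, and $J=0$
gives $G=B(X)P$. In both cases $\cB_t$ is bounded by $2\eta$, satisfies the two
Lipschitz bounds in \eqref{eq:B}, and
\begin{equation}\label{eq:cB}
\cB(X)=B(X),\qquad \cB(\Yb)=G+B(X)(I-P).
\end{equation}
By our convention, constants do not depend on $N,n,\theta,P,J$.

The process $R$ collects the effect of the denominator, and it is small.

\begin{lemma}\label{l:taming}
In Setting \ref{set:2} we have $\E[\|Z_t\|^p\mid\F_{\fl t}]\le Ch^{p/2}$ for all
$t\in[0,T]$, and
\[
[Z]_{p,1/2}\le C,\qquad [R]_p\le Ch^{1/2},\qquad [R]_{p,1/2}\le C .
\]
\end{lemma}

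\begin{proof}
Since $G$ is bounded, the first claim follows from \eqref{eq:BDG} after
multiplying the integrand by the indicator of an event in $\F_{\fl t}$.

For $s\in(\fl t,t]$ we have $|G_s-G_t|_p\le C(t-s)^{1/8}$: the left side
vanishes if $J=P$, and Lemma \ref{l:exact} applies if $J=0$. Moreover, expansion
in the basis $(e_k)$ shows that
$\int_0^\infty\|e^{sA}g\|_{1/2}^2\ud s=\frac12\|g\|^2$ for every
Hilbert--Schmidt operator $g$. We apply the first inequality in \eqref{eq:BDG}
and afterwards split $G_s=G_t+(G_s-G_t)$. This gives
\[
|Z_t|_{p,1/2}\le C|G_t|_p
+C\Big(\int_{\fl t}^t\frac{|G_s-G_t|_p^2}{t-s}\ud s\Big)^{1/2}\le C .
\]

Write the last term of \eqref{eq:Y} as $\chi_tZ_t+\rho_t$. Then
$\|\rho_t\|_r\le\|Z_t\|^2\|Z_t\|_r$, $R_0=0$, and
$R_t=e^{(t-\fl t)A}R_{\fl t}+\rho_t$. Hence, for $r\in\{0,\frac12\}$,
\[
[R]_{p,r}\le n[\rho]_{p,r}\le n[Z]_{3p}^2[Z]_{3p,r}\le C[Z]_{3p,r},
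\]
which proves the last two claims.
\end{proof}

The moments in $H$ are controlled one step at a time.

\begin{lemma}\label{l:moments}
In Setting \ref{set:2} we have $[Y]_p\le C$.
\end{lemma}

\begin{proof}
Fix $t\in(0,T]$ and put $y=\Yb_t$ and $\tau=t-\fl t$. Write $Y_t=a+b$, where
$b=\chi_tZ_t+\rho_t$ is the last term of \eqref{eq:Y}. Then $a$ is
$\F_{\fl t}$-measurable. From $P_Ny=y$, $\langle y,F(y)\rangle=0$ and
$\chi_t\|y\|_{1/2}\le h^{-1/8}$ we get
\begin{align*}
\|a\|^2&\le\|y\|^2+2\chi_t\int_0^\tau\big\langle(e^{(\tau+s)A}-I)y,F(y)\big\rangle\ud s
+\chi_th^2\|F(y)\|^2\\
&\le\|y\|^2+C\chi_t\big(h^{3/2}\|y\|_{1/2}^3+h^2\|y\|_{1/2}^4\big)\le\|y\|^2+Ch .
\end{align*}
So $V(x)=(1+\|x\|^2)^{p/2}$ satisfies $V(a)\le(1+Ch)V(y)$. Taylor's formula gives
\[
V(a+b)\le V(a)+\langle\nabla V(a),b\rangle+CV(a)\big(\|b\|^2+\|b\|^p\big),\qquad
\|\nabla V(a)\|\le pV(a).
\]
Here $\|b\|\le\|Z_t\|$. Since $Z_t$ is conditionally centered, Lemma
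\ref{l:taming} yields
$\|\E[b\mid\F_{\fl t}]\|=\|\E[\rho_t\mid\F_{\fl t}]\|\le Ch^{3/2}$ and
$\E[\|b\|^2+\|b\|^p\mid\F_{\fl t}]\le Ch$. Consequently
$\E V(Y_t)\le(1+Ch)\,\E V(Y_{\fl t})$. Iterating at most $n$ times, we arrive at
$\E V(Y_t)\le e^{CT}V(\xi)$.
\end{proof}

The remaining bounds follow from the smoothing property of the semigroup.

\begin{lemma}\label{l:regularity}
In Setting \ref{set:2} we have
\begin{gather*}
{}[F(\Yb)]_{p,-1/2}+[Y]_{p,2/5}\le C,\qquad [(I-P_N)w]_p\le CN^{-1},\\
{}[Y-\Yb]_p+[1-\chi]_p\le Ch^{1/2}.
\end{gather*}
\end{lemma}

\begin{proof}
We have $Y=P_Nw+R$. As in \eqref{eq:bootstrap}, Lemmas \ref{l:linear}(i),
\ref{l:taming} and \ref{l:moments} give
\[
[Y]_{p,1/6}\le C\big(1+[Y]_{2p}^2\big)\le C,\qquad
[F(\Yb)]_{p,-1/2}\le C[Y]_{2p,1/6}^2\le C .
\]
So Lemma \ref{l:linear}(ii) applies to $w$ with $K\le C$. Together with the
bounds on $R$, this proves every claim except the one on $\chi$. By \eqref{eq:Y},
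\[
\|Y_{(k+1)h}\|_{1/2}\le h^{-1/10}\|Y_{kh}\|_{2/5}+2|c|h^{1/4}+\|Z_{(k+1)h}\|_{1/2}.
\]
Since also $\|Y_0\|_{1/2}\le\|\xi\|_{1/2}$, we obtain
$[\Yb]_{p,1/2}\le Ch^{-1/10}$. Finally,
$1-\chi_t\le(h^{1/8}\|\Yb_t\|_{1/2})^{20}$, and therefore
$[1-\chi]_p\le(h^{1/8}[\Yb]_{20p,1/2})^{20}\le Ch^{1/2}$.
\end{proof}

\section{A perturbation estimate in terms of the mild residual}\label{sec:perturbation}

We now show that a process which almost solves the mild equation is close to
$X$. The process need not be an It\^o process, and only one polynomial moment of
it enters.

\begin{prop}\label{p:perturbation}
In Setting \ref{set:2}, let $y$ be any predictable process with
$K=1+[y]_{8p,2/5}^2<\infty$. Then
\[
[X-y]_p\le CK\varepsilon,\qquad\text{where}\quad
\varepsilon=\big[\M(F(y),\cB(y))-y\big]_{4p}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: moving the residual into the drift.} Consider the map
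$\Phi(u)=\M(F(y),\cB(u))$ on the Banach space of predictable $H$-valued
processes with norm $\sup_te^{-\lambda t}|u_t|_{4p}$. By \eqref{eq:BDG} and the
last bound in \eqref{eq:B}, its Lipschitz constant is at most
$C(\int_0^Te^{-2\lambda s}s^{-4/5}\ud s)^{1/2}$. We fix $\lambda>0$ so that this
is at most $\frac12$. Then $\Phi$ has a fixed point $U$, and the distance from
$y$ to $U$ is at most twice the distance from $y$ to $\Phi(y)$. Thus
\begin{equation}\label{eq:Uy}
[U-y]_{4p}\le2e^{\lambda T}\varepsilon .
\end{equation}
Since $[F(y)]_{4p,-1/2}\le CK$, Lemma \ref{l:linear}(ii) gives
$[U]_{4p,2/5}\le CK$. By \eqref{eq:F} and \eqref{eq:sobolev}, the process
$f=F(U)-F(y)$ therefore satisfies
\begin{equation}\label{eq:f}
[f]_{2p,-1/2}\le C[U-y]_{4p}\,[U+y]_{4p,2/5}\le CK\varepsilon .
\end{equation}

\emph{Step 2: the energy estimate.} Put $v=X-U$ and $g=\cB(X)-\cB(U)$. By
\eqref{eq:cB},
\[
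v=S*\big(F(X)-F(U)+f\big)+S\diamond g,\qquad \|g\|\le\eta\|v\|_{L^\infty}.
\]
By \eqref{eq:energy} and It\^o's formula for $z\mapsto z^p$, the drift of
$\|v\|^{2p}$ is at most $p\|v\|^{2p-2}D$, where
\[
D=-2\|v\|_{1/2}^2+2\langle v,F(X)-F(U)\rangle+2\langle v,f\rangle+(2p-1)\|g\|^2 .
\]
Almost surely $U_t=X_t-v_t\in H_{1/2}$ for almost all $t$. For these $t$ we use
\eqref{eq:mono}, Young's inequality and
$\|v\|_{L^\infty}^2\le\|v\|\,\|v\|_{1/2}$ to get
\begin{align*}
D&\le-\|v\|_{1/2}^2+|c|\,\|X\|_{1/2}\|v\|\,\|v\|_{L^\infty}
+(2p-1)\eta^2\|v\|_{L^\infty}^2+\|f\|_{-1/2}^2\\
&\le-\|v\|_{1/2}^2+\tfrac1{p\eta^2}\|X\|_{1/2}^2\|v\|^2+C\|v\|\,\|v\|_{1/2}+\|f\|_{-1/2}^2\\
&\le\big(\tfrac1{p\eta^2}\|X\|_{1/2}^2+C\big)\|v\|^2+\|f\|_{-1/2}^2 .
\end{align*}
By Young's inequality again, there is a constant $C_0$ such that the drift of
$\|v\|^{2p}$ is at most
$(\eta^{-2}\|X\|_{1/2}^2+C_0)\|v\|^{2p}+\|f\|_{-1/2}^{2p}$. Put
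$\Lambda_t=\int_0^t(\eta^{-2}\|X_s\|_{1/2}^2+C_0)\ud s$. The process
$e^{-\Lambda}\|v\|^{2p}$ is nonnegative, starts at $0$, and has drift at most
$\|f\|_{-1/2}^{2p}$. Localization and Fatou's lemma give
$\E[e^{-\Lambda_t}\|v_t\|^{2p}]\le T[f]_{2p,-1/2}^{2p}$. Hence, by the
Cauchy--Schwarz inequality, \eqref{eq:exp} and \eqref{eq:f},
\[
\E\|v_t\|^p\le\big(\E e^{\Lambda_t}\big)^{1/2}
\big(\E[e^{-\Lambda_t}\|v_t\|^{2p}]\big)^{1/2}\le C(K\varepsilon)^p .
\]
Since $X-y=v+(U-y)$, this and \eqref{eq:Uy} prove the proposition.
\end{proof}

\section{Strong convergence rates}\label{sec:rates}

We apply Proposition \ref{p:perturbation} to $y=\Yb$. Up to terms of order
$N^{-1}+n^{-1/2}$, the residual of $\Yb$ is the contribution of the discarded
noise modes. This gives an upper bound for the error and also a converse.

\begin{corollary}\label{cor:main}
In Setting \ref{set:2}, put $\Delta=S\diamond(B(X)(I-P))$. Then
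\begin{align}
{}[X-Y]_p&\le C\big(N^{-1}+n^{-1/2}+[\Delta]_{4p}\big),\label{eq:upper}\\
{}[\Delta]_p&\le C\big(N^{-1}+n^{-1/2}+[X-Y]_{2p}\big).\label{eq:lower}
\end{align}
\end{corollary}

\begin{proof}
Put $u=\M(F(\Yb),\cB(\Yb))$. From \eqref{eq:cB} and $Y=P_Nw+R$ we obtain
\[
u-\Yb-\Delta=S*\big((1-\chi)F(\Yb)\big)+S\diamond\big((1-\chi)G\big)
+(I-P_N)w-R+(Y-\Yb).
\]
By Lemma \ref{l:linear}(i), the first two terms have $[\,\cdot\,]_p$-norm at
most $C[1-\chi]_{2p}(1+[F(\Yb)]_{2p,-1/2})$. So Lemmas \ref{l:taming} and
\ref{l:regularity} give
\begin{equation}\label{eq:residual}
[u-\Yb-\Delta]_p\le C\big(N^{-1}+n^{-1/2}\big).
\end{equation}
By Lemma \ref{l:regularity}, Proposition \ref{p:perturbation} applies to $y=\Yb$
with $K\le C$. Thus $[X-Y]_p\le C[u-\Yb]_{4p}+[Y-\Yb]_p$, and \eqref{eq:upper}
follows from \eqref{eq:residual}.

For the converse, note that $X-u=S*(F(X)-F(\Yb))+S\diamond(\cB(X)-\cB(\Yb))$.
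Lemma \ref{l:linear}(i), the first bound in \eqref{eq:F}, the last bound in
\eqref{eq:B}, and the moment bounds for $X$ and $Y$ yield
\[
[X-u]_p\le C\big(1+[X+\Yb]_{2p}\big)[X-\Yb]_{2p}\le C[X-\Yb]_{2p}.
\]
Hence $[u-\Yb]_p\le C[X-Y]_{2p}+Cn^{-1/2}$, and \eqref{eq:lower} follows from
\eqref{eq:residual}.
\end{proof}

The error analysis is now complete. It remains to evaluate $\delta_p(N)$ for the
operators named in Theorem \ref{thm:main}.

\begin{lemma}\label{l:Delta}
In the notation of Theorem \ref{thm:main} the following statements hold.
\begin{enumerate}
\item We have $\delta_p(N)\le C\|Q(I-P_N)\|_{L(H)}$.
\item If $Qe_k=q_ke_k$ for all $k\in\N$, then $\delta_p(N)\le CN^{-1}$.
\item If $c=0$, $\xi=e_1$ and $Q=\langle\1,\cdot\rangle\1$, where $\1$ is the
constant function, then a process $X$ as in Theorem \ref{thm:main} exists, and
$\inf_NN^{1/2}\delta_2(N)>0$.
\end{enumerate}
\end{lemma}

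\begin{proof}
(i) The Hilbert--Schmidt norms satisfy
$\|e^{sA}\sin(x)Q(I-P_N)\|\le\|e^{sA}\|\,\|Q(I-P_N)\|_{L(H)}$ and
$\int_0^\infty\|e^{sA}\|^2\ud s=\sum_k(2\pi^2k^2)^{-1}<\infty$. Now apply
\eqref{eq:BDG}.

(ii) Let $z=\sin(X_s)$ and $k>N$. Then $\|ze_k\|\le1$ and
$\|z'\|\le\|X_s\|_{1/2}$. Integration by parts gives
$\pi^2(k^2-j^2)\langle ze_k,e_j\rangle=\langle z'e_k',e_j\rangle-\langle z'e_k,e_j'\rangle$,
so Bessel's inequality yields
$\sum_{j\le k/2}\langle ze_k,e_j\rangle^2\le Ck^{-2}\|z'\|^2$. On the modes
$j>k/2$ we use the decay of the semigroup, and obtain
\[
\|e^{(t-s)A}(ze_k)\|^2\le CN^{-2}\|X_s\|_{1/2}^2+e^{-N^2(t-s)}.
\]
We multiply by $q_k^2$, sum over $k>N$, and integrate over $s\in[0,t]$. The
result is at most $CN^{-2}(1+\int_0^T\|X_s\|_{1/2}^2\ud s)$. The claim follows
from \eqref{eq:BDG} and \eqref{eq:exp}.

(iii) Here \eqref{eq:burgers} reads $\mathrm dX=AX\ud t+\sin(X)\ud\beta$ with
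the scalar Brownian motion $\beta=\langle\1,W\rangle$. The map $\sin$ is
Lipschitz on $H$ and satisfies $\|\sin(x)\|_{1/2}\le\|x\|_{1/2}$. So the Picard
iterates converge in $[\,\cdot\,]_2$ and are bounded in $[\,\cdot\,]_{2,1/2}$.
By Fatou's lemma their limit $X$ satisfies $[X]_{2,1/2}<\infty$. The statement
preceding \eqref{eq:energy}, applied to $(-A)^{1/2}X$, then provides continuous
paths in $H_{1/2}$. By It\^o's isometry,
\[
\delta_2(N)^2\ge\|(I-P_N)\1\|^2\int_0^T\E\|e^{(T-s)A}\sin(X_s)\|^2\ud s .
\]
The integral does not depend on $N$. It is positive because its integrand is
continuous and positive at $s=0$. Finally,
$\|(I-P_N)\1\|^2=\sum_{k>N,\ k\text{ odd}}\frac8{\pi^2k^2}\ge\frac4{\pi^2(N+2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $B(x)=\sin(x)Q$, $\theta=1$ and $P=P_N$ in Setting \ref{set:2}. Then
\eqref{eq:Y} is \eqref{eq:scheme}, with $\sigma_s=\sin(Y_{t_k})$ if $J=P$ and
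with $\sigma_s=\sin(X_s)$ if $J=0$. Moreover, $[X-Y]_p=\err_p(N,n)$ and
$[\Delta]_p=\delta_p(N)$. So (i) is \eqref{eq:upper}. The condition in (ii) is
sufficient by (i) and, for $p<2$, by Jensen's inequality. It is necessary by
\eqref{eq:lower} with $n=N^2$. The first sentence of (iii) and statement (iv)
now follow from Lemma \ref{l:Delta}. The second sentence of (iii) follows from
\eqref{eq:upper} with $P=I$, for which $\Delta=0$.
\end{proof}

\end{document}
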